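# Multi-Project Contracts within a Factor of Three, and the Optimal Ratio for One Project

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon et al. gave constant-factor approximations for multi-project contracts, with constants above 5000. We give deterministic polynomial-time algorithms with ratio 2.9 for XOS rewards, using value and demand queries, and 3.7 for submodular rewards, using value queries. Both improve on the best ratios previously known even for one submodular project. For one XOS project we determine the optimal ratio, 2.2277…. For submodular rewards with value queries we prove a lower bound of 2.3.

## 1. Introduction

### The problem

There are $n$ agents, forming a set $N$, and $m$ projects. Project $j$ has a monotone success function $f_j:2^N\to[0,1]$ with $f_j(\emptyset)=0$. Agent $i$ has cost $c_{ij}\ge0$ for working on $j$. The principal's profit from incentivizing a team $S$ to work on $j$ is
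$$g_j(S)=f_j(S)\Big(1-\sum_{i\in S}\frac{c_{ij}}{f_j(S)-f_j(S\setminus\{i\})}\Big).$$
Here $0/0=0$, and $g_j(S)=-\infty$ if an agent with positive cost has zero marginal value. The goal is to find disjoint teams maximizing $\sum_j g_j(S_j)$. Write OPT for the maximum. A $\rho$-approximation earns at least $\mathrm{OPT}/\rho$.

A function is *XOS* if it is a maximum of nonnegative additive functions. Monotone submodular functions with $f(\emptyset)=0$ are XOS. A *value query* returns $f_j(S)$. A *demand query* at prices $p\ge 0$ returns some maximizer of $f_j(S)-\sum_{i\in S}p_i$.

### Previous results

Alon, Castiglioni, Chen, Ezra, Li and Talgam-Cohen [1] introduced the problem. They gave an $O(1)$-approximation for XOS functions with value and demand queries, and for submodular functions with value queries. Their proofs yield the ratios $129+5120=5249$ and $129+10240=10369$. I know of no later improvement for multiple projects.

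For one project, Dütting, Ezra, Feldman and Kesselheim [2] obtained ratios 258 and 642.7 in these two settings. Feldman, Schlesinger and Shani [3] recently improved the ratios for one *submodular* project to 3.287 with demand queries and 6.128 with value queries.

The known lower bounds for one project are 1.136 for XOS functions with demand queries [2] and, assuming P ≠ NP, 1.42 for submodular functions with value queries [4]. With many projects and zero costs the problem is welfare maximization, which gives a lower bound of $e/(e-1)$ in both settings [6, 7].

### New results

**Theorem 1.** For any number of projects with XOS success functions, there is a deterministic polynomial-time 2.9-approximation using value and demand queries.

**Theorem 2.** For any number of projects with submodular success functions, there is a deterministic polynomial-time 3.7-approximation using value queries. For one project the ratio is 2.67.

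Put $\ell(a)=-\ln(1-a)$. Let $\xi=0.7153\ldots$ be the root in $(0,1)$ of $\ell(\xi)=\frac{\xi}{2(1-\xi)}$, and let
$$\kappa=\frac1{4\xi(1-\xi)},\qquad \rho^*=1+\kappa=2.2277\ldots$$

**Theorem 3.** Fix $\varepsilon>0$. For one XOS project there is a deterministic polynomial-time $(\rho^*+\varepsilon)$-approximation using value and demand queries. No randomized algorithm making at most $2^{\sqrt n}$ such queries achieves ratio $\rho^*-\varepsilon$ in expectation.

**Theorem 4.** For one submodular project, no randomized algorithm making at most $2^{\sqrt n}$ value queries achieves ratio 2.3 in expectation.

The table shows the resulting range for the best achievable ratio.

| Setting | Previously | This paper |
|---|---|---|
| Many projects, XOS, demand queries | [1.58, 5249] | **[2.227, 2.9]** |
| Many projects, submodular, value queries | [1.58, 10369] | **[2.3, 3.7]** |
| One project, XOS, demand queries | [1.136, 258]; at most 3.287 if submodular | **2.2277…, tight** |
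| One project, submodular, value queries | [1.42, 6.128] | **[2.3, 2.67]** |

Only the third row is tight. The algorithms enumerate sets of constant size, so their running times are polynomials of large degree.

### Approach and credit

The square roots of the costs act as weights, as in [2]. We first show that any set can be pruned to a team whose profit is at least an explicit function of the set's value and weights. The pruning follows the deletion idea in the scaling lemma of [2], with a new analysis.

We then solve a configuration LP, as in [1, 6]. In our LP the project capacity used by a column depends on its weight. The rounding controls both the first and second moments of the weight a project receives. It adapts the random-order attenuation of Lee and Singla [8] and is derandomized by the method of Koller and Megiddo [9].

The submodular algorithm uses a distorted greedy objective [10] and approximate separation [11]. The lower bounds use hidden sets in the style of [2, 12, 13].

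### Conventions

We drop the project index when it is clear. Put $w_i=\sqrt{c_i}$. For a vector $z$ write $z(S)=\sum_{i\in S}z_i$, and write $f(B\mid K)=f(B\cup K)-f(K)$. Auxiliary constants are local to each section.

Costs and oracle answers have polynomial bit length. We treat square roots and fixed real constants as exact. Computing them to polynomially many bits, with each $w_i$ rounded up, causes errors that the slack in the theorems absorbs.

## 2. Profit, value and weight

**Lemma 1.** Let $f$ be XOS and $g(S)>0$. For $i\in S$ put $\alpha_i=c_i/(f(S)-f(S\setminus\{i\}))$. Let $v\ge0$ be additive, with $v\le f$ and $v(S)=f(S)$. Then $\alpha(S)<1$, and for all $i\in S$ and $T\subseteq S$,
$$c_i\le\alpha_iv_i,\qquad w(T)^2\le\alpha(T)v(T),\qquad g(\{i\})\ge v_i-c_i\ge v_i(1-\alpha_i).$$
In particular $g(S)\le f(S)-w(S)^2$. If $f$ is submodular, then also $g(T)\ge v(T)(1-\alpha(T))$.

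*Proof.* Positive profit means $\alpha(S)<1$. Since $f(S\setminus\{i\})\ge v(S)-v_i$, the marginal of $i$ in $S$ is at most $v_i$. This gives the first inequality. The second follows by Cauchy–Schwarz, as in [2, 5]. The third holds because $g(\{i\})=f(\{i\})-c_i$. Finally, for submodular $f$ the marginals in $T$ are at least those in $S$. ∎

Let $g_{\max}=\max_{i,j}g_j(\{i\})$. We may assume $\mathrm{OPT}>0$. Lemma 1 gives $g(S)\le\sum_{i\in S}g(\{i\})$ when $g(S)>0$, so $g_{\max}\le \mathrm{OPT}\le n g_{\max}$.

**Pruning.** For a set $T$ let
$$r(T)=\min_{i\in T,\ w_i>0}\frac{f(T)-f(T\setminus\{i\})}{w_i},$$
with $r(T)=\infty$ if $w(T)=0$. By the definition of $g$,
$$g(T)\ge f(T)\big(1-w(T)/r\big)\qquad\text{whenever }0<r\le r(T).\tag{1}$$
Starting from $S$, repeatedly delete an agent attaining the minimum, until the weight is zero. Let $\mathrm{Prune}(S)$ be the most profitable set in this chain, including $S$ itself, and let $G(S)$ be its profit. The last set has $g=f$, so $G(S)\ge0$.

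**Lemma 2.** Let $f$ be monotone, $F=f(S)$ and $W=w(S)$.

- (a) $G(S)\ge F-W\sqrt F$.
- (b) $\ell(a)\,G(S)\ge aF-\frac12\big(W^2+c(S)\big)$ for every $a\in(0,1)$.
- (c) If $f$ is submodular, then $G(S)\ge\frac34(F-W^2)-\frac14\max_{i\in S}c_i$.

*Proof.* All parts are immediate if $F=0$ or $W=0$, so assume $F,W>0$.

(a) We may assume $W<\sqrt F$. Let $T$ be the first set in the chain with $r(T)\ge\sqrt F$, and put $x=w(T)$. Each earlier deletion lost at most $\sqrt F$ per unit of weight, so $f(T)\ge F-\sqrt F(W-x)$. By (1),
$$g(T)\ge(\sqrt F-W+x)(\sqrt F-x)=F-W\sqrt F+x(W-x).$$

(b) Fix $\Gamma>G(S)$ and define the convex function $\psi(z)=\int_0^z\max\{0,1-\Gamma/u\}\,du$. Consider a step that deletes $i$ from $T$. By (1), $r(T)\psi'(f(T))\le w(T)$. Convexity gives
$$\psi(f(T))-\psi(f(T\setminus\{i\}))\le w_i\,r(T)\,\psi'(f(T))\le w_i\,w(T).$$
Over the chain, the right sides sum to $\frac12(W^2+c(S))$. The last set has $f=g<\Gamma$, where $\psi$ vanishes. Hence $\psi(F)\le\frac12(W^2+c(S))$.

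The tangent to $\psi$ at $\Gamma/(1-a)$ gives $\psi(F)\ge aF-\Gamma\ell(a)$. Now let $\Gamma$ decrease to $G(S)$.

(c) Let $\phi:[0,W]\to\mathbb R$ linearly interpolate the points $(w(T),f(T))$ of the chain. Its slope just left of $w(T)$ is $r(T)$. By submodularity, deletions do not decrease $r$, so $\phi$ is concave.

Put $\sigma(u)=\frac12\big(u+\sqrt{u^2+4\phi(u)}\big)$, and let $x$ maximize $\phi(x)-\int_0^x\sigma(u)\,du$ on $[0,W]$. Write $\sigma=\sigma(x)$ and $d=\sigma-x$, so that $\phi(x)=\sigma d$. At $x$, the left slope of $\phi$ is at least $\sigma$ and the right slope is at most $\sigma$, where these slopes exist. Therefore
$$F\le\phi(x)+\sigma(W-x)=\sigma(2d+W-\sigma)\le(d+W/2)^2\le\tfrac43d^2+W^2 .$$
In particular $\sigma>0$.

Let $T$ be a set in the chain whose weight $x+\Delta$ is nearest to $x$. Then $\Delta^2\le\frac14\max_{i\in S} c_i$. Either $\Delta=0$, or $x$ lies inside a segment of slope $\sigma$. In both cases $f(T)=\sigma(d+\Delta)$ and $r(T)\ge\sigma$. By (1), $g(T)\ge d^2-\Delta^2$, which proves (c). ∎

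## 3. A rounding lemma

A *column* $\gamma$ has a project $j(\gamma)$, a set $S_\gamma$ of agents, and a *size* $k_\gamma\ge0.4$. Both multi-project algorithms use the constraints
$$\sum_{\gamma:\,j(\gamma)=j}k_\gamma x_\gamma\le1\ \ \forall j,\qquad\sum_{\gamma:\,i\in S_\gamma}x_\gamma\le1\ \ \forall i,\qquad x\ge0.\tag{P}$$
An *outcome* selects at most one column per project and gives the selected columns pairwise disjoint sets $T_\gamma\subseteq S_\gamma$. Let $q=0.4181$.

**Lemma 3.** Given the nonzero coordinates of a solution $x$ of (P), one can deterministically construct in polynomial time an explicitly listed distribution over outcomes, and numbers $s_\gamma$, with the following properties. Column $\gamma$ is selected with probability $k_\gamma x_\gamma$. Conditional on this, for distinct $i,i'\in S_\gamma$,
$$\Pr[i\in T_\gamma]=s_\gamma,\qquad \Pr[i,i'\in T_\gamma]\le\frac{2q\,s_\gamma}{k_\gamma}.$$
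Moreover, $k_\gamma s_\gamma\ge1-e^{-\min\{k_\gamma,1\}}-10^{-5}$.

*Proof.* Let $R$ be a large constant integer. Let $x_{ij}$ be the sum of $x_\gamma$ over columns of project $j$ containing $i$, so $\sum_jx_{ij}\le1$. Consider this experiment.

1. Each project independently selects one of its columns $\gamma$ with probability $k_\gamma x_\gamma$, or none with the remaining probability.
2. Suppose project $j$ selects $\gamma$. Independently for each $i\in S_\gamma$, it makes at most one bid for $i$. The bid is in round $r$ with probability $1/(k_\gamma R)$, for each integer $1\le r\le R\min\{k_\gamma,1\}$.
3. That bid is *active* with probability $(1-x_{ij}/R)^{r-1}$.
4. An active bid in round $r$ *wins* if no other project has an active bid for the same agent in rounds $1,\dots,r$.

Each agent is won at most once. Project $j$ has an active bid for $i$ in the first $r$ rounds with probability at most
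$$\sum_{h=1}^r\frac{x_{ij}}R\Big(1-\frac{x_{ij}}R\Big)^{h-1}=1-\Big(1-\frac{x_{ij}}R\Big)^r.$$
So a bid of $j$ for $i$ in round $r$ is active and wins with probability
$$p_{ijr}\ge\prod_{j'}(1-x_{ij'}/R)^r\ge(1-1/R)^r.$$
This probability is efficiently computable. It depends neither on $\gamma$ nor on $j$'s other bids.

If the bid wins, put $i$ in $T_\gamma$ with probability $(1-1/R)^r/p_{ijr}$. A bid in round $r$ now succeeds with probability exactly $(1-1/R)^r$. Two bids of the same project, in rounds $r$ and $r'$, both succeed with probability at most $(1-1/R)^{\max\{r,r'\}}$.

Put $t=\min\{k_\gamma,1\}$. As $R\to\infty$, uniformly in $t\in[0.4,1]$,
$$k_\gamma s_\gamma=\frac1R\sum_{r\le tR}(1-1/R)^r\ \to\ \int_0^te^{-u}du,$$
$$k_\gamma^2\Pr[i,i'\in T_\gamma]\le\frac1{R^2}\sum_{r,r'\le tR}(1-1/R)^{\max\{r,r'\}}\ \to\ 2\int_0^tue^{-u}du .$$
The ratio $\int_0^tue^{-u}du\big/\int_0^te^{-u}du$ increases with $t$. At $t=1$ it equals $\frac{e-2}{e-1}<q$. So a sufficiently large constant $R$ gives the stated bounds.

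*Derandomization.* The experiment uses polynomially many independent variables of polynomial range. There is one per project, and one per pair $(\gamma,i)$ recording the round and the two coins.

The lemma concerns only the events "$\gamma$ is selected and $I\subseteq T_\gamma$" with $|I|\le2$. Let $D$ be their number. Given the values of any subset of the variables, the conditional probability of such an event is computable in polynomial time: enumerate the project's own bids on $I$, and use the independence of the other projects.

Expose the variables one at a time. Maintain a distribution on partial assignments under which each event's average conditional probability equals its true probability. After branching on the next variable, replace the distribution by a basic nonnegative solution of these $D$ linear equations and the normalization equation. The support then has size at most $D+1$. At the end, every assignment in the support determines an outcome. ∎

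## 4. XOS projects: proof of Theorem 1

Fix $\lambda=0.425$, $\theta=0.55$, $\varepsilon=10^{-3}$ and $\delta=10^{-4}$.

A *scale* of project $j$ is an integer power $W$ of $1+\delta$ such that $\delta f_j(\{i\})/2\le W^2\le nf_j(\{i\})$ for some $i$. There are polynomially many scales. At scale $W$, call an agent *large* if $w_i>\varepsilon W$. A set is *admissible* if the set $L$ of its large agents satisfies $|L|\le2/\varepsilon$ and $c(L)\le\theta W^2$.

Each project has two kinds of columns, with values $\nu_\gamma$.

- **Singleton columns.** For each $i$ with $g(\{i\})>0$, there is a column with set $\{i\}$, size $1$ and value $g(\{i\})/\theta$.
- **Team columns.** For each scale $W$ and admissible $S$, there is a column with set $S$ and
$$k=\lambda+(1-\lambda)\frac{w(S)}W,\qquad \nu=f(S)-W\,w(S).$$

The algorithm maximizes $\sum_\gamma\nu_\gamma x_\gamma$ subject to (P) and applies Lemma 3. It prunes every set in every outcome and returns the most profitable allocation.

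### Solving the LP

The dual has variables $u_j,\pi_i\ge0$ and constraints $k_\gamma u_{j(\gamma)}+\pi(S_\gamma)\ge\nu_\gamma$. The singleton constraints can be checked directly.

For the team constraints, enumerate $j$, $W$ and every admissible set $L$ of large agents. Make a demand query with price $2$ on large agents outside $L$, which excludes them, and price
$$\pi_i+\big(W+(1-\lambda)u_j/W\big)w_i$$
on every other agent. The answer maximizes the violation among sets whose large agents lie in $L$. This is an exact separation oracle, so the ellipsoid method [14] finds an optimal $x$ of polynomial support.

### The LP value is at least $(1-3\delta)\mathrm{OPT}$

Consider a team $S$ of positive profit in an optimal allocation, with $\alpha,v$ from Lemma 1. Put $F=f(S)$ and $A=\alpha(S)$.

If some $v_i>\theta F/(1+\delta)^2$, then the singleton column of $i$ has value at least $v_i(1-A)/\theta\ge(1-2\delta)g(S)$.

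Otherwise let $A'=\max\{A,\delta\}$, and choose a power $W$ of $1+\delta$ with $W\le\sqrt{FA'}\le(1+\delta)W$. It is a scale, because $f(\{i\})\le F\le nf(\{i\})$ for the most valuable $i\in S$. Lemma 1 gives
$$w(S)\le\sqrt{FA'}\le(1+\delta)W,\qquad c(S)\le A\max_{i\in S}v_i\le\theta W^2 .$$
Thus $S$ is admissible. Its column has size at most $1+\delta$ and value at least $F(1-A')\ge(1-\delta)g(S)$.

Giving each of these columns weight $1/(1+\delta)$ satisfies (P) and proves the bound.

### The profit after rounding

An optimal $x$ uses only columns with $\nu\ge0$. Fix such a column, condition on its selection, and drop the subscript $\gamma$. We claim
$$k\,\mathbb E[G(T)]\ge0.346\,\nu.\tag{2}$$
For a singleton column the left side is $s\,g(\{i\})\ge0.632\,\theta\nu\ge0.346\,\nu$.

For a team column put $z=w(S)/W$, so $k=0.425+0.575z$. Every agent of $S$ lies in $T$ with probability $s$. An additive function supporting $f$ at $S$ therefore gives $\mathbb E f(T)\ge sf(S)$.

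**Case $z\le0.99$.** Let $\eta=1-\sqrt{1-z}$, so $z=\eta(2-\eta)$. If $z>0$, Lemma 2(a) and the AM–GM inequality give
$$G(T)\ge(1-\eta/2)f(T)-\frac{w(T)^2}{2\eta}.$$
Also $\mathbb E[w(T)^2]\le w(S)\,\mathbb E w(T)=s\,zW\,w(S)$. Hence $\mathbb E G(T)\ge s(1-\eta/2)\nu$. This holds for $z=0$ too, since then $G(T)=f(T)$. By Lemma 3,
$$k\,\mathbb E G(T)\ge\Big[\big(1-e^{-0.425-0.575z}\big)\frac{1+\sqrt{1-z}}2-10^{-5}\Big]\nu .$$
The product in brackets has two positive concave factors. It is therefore log-concave, and is minimized at an endpoint of $[0,0.99]$. It exceeds $0.3462$ at $z=0$ and $0.3464$ at $z=0.99$. This proves (2).

**Case $z>0.99$.** Admissibility gives $c(S)\le(\theta+\varepsilon z)W^2$. Since $k>q$, the pair bound in Lemma 3 yields
$$\mathbb E\,\frac{w(T)^2+c(T)}2\le s\Big[c(S)+\frac qk\big(w(S)^2-c(S)\big)\Big]\le sW^2\Big[\frac{\theta(k-q)+qz^2}k+\varepsilon z\Big].$$
Expanding,
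$$0.739\,zk-\theta(k-q)-qz^2=0.006825z^2-0.002175z-0.003795,$$
which is positive for $z\ge0.99$. So the expectation above is at most $0.74\,sW^2z=0.74\,sW\,w(S)$. Apply Lemma 2(b) with $a=0.74$ and use $k\ge0.99425$:
$$k\,\mathbb EG(T)\ge ks\,\frac{0.74}{\ell(0.74)}\,\nu\ge0.62998\cdot0.5493\,\nu\ge0.346\,\nu .$$
This completes the proof of (2).

Column $\gamma$ is selected with probability $k_\gamma x_\gamma$. By (2), the expected total profit is at least
$$0.346\sum_\gamma\nu_\gamma x_\gamma\ge0.346(1-3\delta)\mathrm{OPT}>\mathrm{OPT}/2.9.$$
The best listed outcome earns at least this much. ∎

## 5. Submodular projects: proof of Theorem 2

Fix $y=0.694>\ln2$. Let $R$ be a sufficiently large constant integer, and put $\varepsilon=1/R$ and $h=y/R$. In particular, we require $(1+h)^R\ge2$. All functions in this section are submodular, and only value queries are used.

**Lemma 4.** Suppose we are given disjoint sets $K,E$, prices $p\ge0$, and numbers $X,d\ge0$ with $w_i\le d$ on $E$. In polynomial time one can find $B\subseteq E$ such that, for every $Q\subseteq E$ with $w(Q)\le X$,
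$$f(B\mid K)-p(B)-w(K\cup B)^2\ \ge\ \tfrac12f(Q\mid K)-y\,p(Q)-(w(K)+yX)^2-dX-\varepsilon X^2 .$$

*Proof.* Put $u=f(\cdot\mid K)$ and $\mu_r=(1+h)^{r-R}$. Define
$$Z_r(B)=w(K\cup B)+(y-rh)X,\qquad\Phi_r(B)=\mu_ru(B)-p(B)-Z_r(B)^2 .$$
Start with $B=\emptyset$. In each round $r=0,\dots,R-1$, add agents of $E$ one at a time as long as some addition increases $\Phi_r$.

At the end of round $r$, each $i\in Q\setminus B$ satisfies $\mu_ru(\{i\}\mid B)\le p_i+2Z_r(B)w_i+w_i^2$. Summing and using submodularity,
$$\mu_r\big(u(Q)-u(B)\big)\le p(Q)+2Z_r(B)X+dX .$$
Consequently,
$$\Phi_{r+1}(B)-\Phi_r(B)=h\mu_ru(B)+2hZ_r(B)X-h^2X^2\ge h\big(\mu_ru(Q)-p(Q)-dX-hX^2\big).$$
Sum over the rounds. We have $\Phi_0(\emptyset)=-(w(K)+yX)^2$ and $\sum_{r<R}h\mu_r=1-(1+h)^{-R}\ge\frac12$. The final value $\Phi_R(B)$ is the left side of the lemma. ∎

**Lemma 5.** Given prices $\pi\ge0$, one can find in polynomial time a set $D$ with
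$$g(D)-\pi(D)\ge\tfrac38\,g(S)-y\,\pi(S)\qquad\text{for all }S\subseteq N.$$

*Proof.* Every set of at most $R$ agents is a candidate. To obtain further candidates, enumerate:

- every $\omega=2^rw_i$ with $i\in N$ and integer $0\le r\le\lceil\log_2n\rceil$;
- every set $K$ of at most $R$ agents, all of weight above $\varepsilon\omega$;
- every $X\in\{0,\varepsilon\omega,2\varepsilon\omega,\dots,\omega\}$.

For each choice, run Lemma 4 with $E=\{i:w_i\le\varepsilon\omega\}$, $d=\varepsilon\omega$ and $p=\frac43\pi$, and add the candidate $\mathrm{Prune}(K\cup B)$. Return a candidate maximizing $g-\pi$, and call the maximum $U$.

We prove the inequality by induction on $|S|$. The empty candidate gives $U\ge0$, so assume $g(S)>0$ and take $\alpha,v$ from Lemma 1. Choose $\omega\in[w(S),2w(S)]$ from the list. Put $L=\{i\in S:w_i>\varepsilon\omega\}$ and $Q=S\setminus L$. Then $|L|\le R$.

**Case $\alpha(L)\ge\frac38$.** The set $L$ is a nonempty candidate, and the induction hypothesis applies to $Q$. By Lemma 1,
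$$\begin{aligned}U&\ge\tfrac38\big(g(L)-\pi(L)\big)+\tfrac58\big(\tfrac38g(Q)-y\pi(Q)\big)\\&\ge\tfrac38\Big[v(L)(1-\alpha(L))+\tfrac58v(Q)(1-\alpha(Q))\Big]-y\pi(S).\end{aligned}$$
The bracket is at least $g(S)$, because
$$\tfrac58(1-\alpha(Q))\ge(1-\alpha(L))(1-\alpha(Q))\ge1-\alpha(S).$$

**Case $\alpha(L)<\frac38$.** Choose $X\in[w(Q),w(Q)+\varepsilon\omega]$ from the list, and let $K$ be $\emptyset$ or $L$. We have
$$f(K)+\tfrac12f(Q\mid K)=\tfrac12\big(f(K)+f(K\cup Q)\big)\ge v(K)+\tfrac12v(Q).$$
Every cost in $K\cup B$ is at most $w(K)^2+\varepsilon^2\omega^2$. Lemmas 2(c) and 4 therefore give
$$U\ge\tfrac34\Big[v(K)+\tfrac12v(Q)-\big(w(K)+yw(Q)\big)^2\Big]-\tfrac14w(K)^2-\pi(K)-y\pi(Q)-O(\varepsilon)w(S)^2,$$
with an absolute implied constant. Average these inequalities with weight $y$ on $K=L$ and weight $1-y$ on $K=\emptyset$. The square in brackets averages to $y^2w(S)^2+y(1-y)w(L)^2$, so
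$$U+y\pi(S)\ge\tfrac38\Big[f(S)-\big(2y^2+O(\varepsilon)\big)w(S)^2\Big]+\tfrac34\big(y-\tfrac12\big)v(L)-\big(y-\tfrac34y^2\big)w(L)^2 .$$
Since $2y^2<0.97$, for small $\varepsilon$ the bracket is at least $f(S)-w(S)^2\ge g(S)$. The last two terms have a nonnegative sum, because $\frac34(y-\frac12)>\frac18$, $\ y-\frac34y^2<\frac13$ and $w(L)^2\le\frac38v(L)$. ∎

With $\pi=0$, Lemma 5 gives ratio $8/3<2.67$ for one project.

**Many projects.** Take a column of size $y$ and value $g_j(S)$ for each pair $(j,S)$ with $g_j(S)>0$, and maximize total value subject to (P). The dual minimizes $\sum_ju_j+\pi(N)$ over $u,\pi\ge0$, subject to $yu_j+\pi(S)\ge g_j(S)$.

Given $u,\pi\ge0$, run Lemma 5 for every project. Suppose no returned set violates a dual constraint. Then $yu_j\ge\frac38g_j(S_j^*)-y\pi(S_j^*)$ for each optimal team $S_j^*$. Summing over $j$,
$$\sum_ju_j+\pi(N)\ge\frac3{8y}\mathrm{OPT}.$$
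Thus, for any $V<\frac3{8y}\mathrm{OPT}$, we find a violated constraint at every dual point of objective at most $V$. The ellipsoid method then produces polynomially many constraints that exclude all such points. By duality, the LP restricted to the corresponding columns has value above $V$.

Try all $V$ in a geometric grid of ratio $1+10^{-4}$ covering $[g_{\max}/2,\,ng_{\max}]$, and keep the best restricted solution $x$. Its value is at least $(1-10^{-4})\frac3{8y}\mathrm{OPT}$.

Apply Lemma 3 to $x$. Lemma 1 gives $g(T_\gamma)\ge v(T_\gamma)(1-\alpha(S_\gamma))$, so a selected column earns at least $s_\gamma g(S_\gamma)$ in expectation. The best listed outcome therefore earns at least
$$(1-e^{-y}-10^{-5})(1-10^{-4})\frac3{8y}\,\mathrm{OPT}>0.2703\,\mathrm{OPT}>\mathrm{OPT}/3.7 .\qquad∎$$

## 6. One XOS project: the algorithm of Theorem 3

Put $b=2\sqrt\kappa$. The definitions give
$$b^2\xi(1-\xi)=1,\qquad\ell(\xi)=\xi^2b^2/2,\qquad\xi^2>1/2 .$$

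**Algorithm.** Fix $0<\varepsilon<\frac12$. All singletons are candidates. Enumerate $\tau$ in a geometric grid of ratio $1+\varepsilon$ covering $[g_{\max}/4,\,ng_{\max}]$, and all sets $L$ of at most $2/\varepsilon^2$ agents. For each pair:

1. Find a demand set $D$ at prices $b\sqrt\tau\,w_i$, restricted to the agents in $L\cup\{i:w_i\le\varepsilon\sqrt\tau\}$.
2. If $w(D)\le\xi b\sqrt\tau$, add the candidate $\mathrm{Prune}(D)$.
3. Otherwise let $\vartheta=\xi b\sqrt\tau/w(D)$. Construct a polynomial-size distribution on sets $T\subseteq D$ that includes agents pairwise independently with probability $\vartheta$. The support reduction in Lemma 3 does this. Add $\mathrm{Prune}(T)$ for each $T$ in its support.

Return the most profitable candidate.

**Analysis.** Fix $\tau$ with $\rho^*\tau\le\mathrm{OPT}\le(1+\varepsilon)\rho^*\tau$, and rescale values and costs so that $\tau=1$. Since $\varepsilon$ is arbitrary, it suffices to find a candidate of profit at least $1-2\varepsilon$. We may assume every singleton has profit below 1.

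Apply Lemma 1 to an optimal team $S$, and lower the shares $\alpha_i$ until $c_i=\alpha_iv_i$. Writing $F=v(S)$ and $A=\alpha(S)$, we have
$$F(1-A)\ge1+\kappa,\qquad v_i(1-\alpha_i)\le1\quad(i\in S).\tag{3}$$
If some $\alpha_i\ge\frac12$, delete that agent. By (3), $(F-v_i)(1-A)\ge\kappa$. The deletion at least doubles $1-A$, and $2\kappa\ge1+\kappa$. So we may assume that (3) holds and all $\alpha_i<\frac12$.

Let $B=\{i\in S:v_i\ge bw_i\}$. For $i\in B$ with $c_i>0$ we have $v_i\ge b^2\alpha_i$. Then (3) gives $\alpha_i(1-\alpha_i)\le b^{-2}=\xi(1-\xi)$. Hence $\alpha_i\le1-\xi$, and (3) gives $v_i\le1/\xi$. Therefore
$$c(B)\le A/\xi<2 .$$
So $L=\{i\in B:w_i>\varepsilon\}$ is among the enumerated sets. Let $D$ be its demand set and $\sigma=f(D)-bw(D)$. Since $B$ was available to the query,
$$\sigma\ge v(B)-bw(B)\ge F-bw(S)\ge F-b\sqrt{FA}\ge1+\big(\sqrt{FA}-\sqrt\kappa\big)^2,$$
where the last step uses (3).

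We claim $\sigma\ge2A$. This is clear if $A\le\frac12$. Otherwise put $t=\sqrt{A/(1-A)}>1$. By (3),
$$\sqrt{FA}-\sqrt\kappa\ge t\sqrt{1+\kappa}-\sqrt\kappa\ge(t-1)+\tfrac14 .$$
The square of the right side is at least $t-1\ge\frac{t^2-1}{t^2+1}=2A-1$, which proves the claim. It follows that
$$c(L)\le A/\xi\le2\xi A\le\xi\sigma.\tag{4}$$

Write $W=w(D)$, so $f(D)\ge1+bW$.

**Case $W\le\xi b$.** Here $1+bW\le1+\xi b^2\le b^2$. The function $(u-1)/\sqrt u$ is increasing, so
$$\frac{f(D)-1}{\sqrt{f(D)}}\ge\frac{bW}{\sqrt{1+bW}}\ge W.$$
Lemma 2(a) gives $G(D)\ge1$.

**Case $W>\xi b$.** Since $f$ is XOS, $\mathbb Ef(T)\ge\vartheta f(D)=\vartheta\sigma+\xi b^2$. Pairwise independence and $c(D)\le c(L)+\varepsilon W$ give
$$\mathbb E\,\frac{w(T)^2+c(T)}2\le\frac{\vartheta^2W^2}2+\vartheta c(D)\le\frac{\xi^2b^2}2+\vartheta c(L)+\varepsilon\xi b .$$
By Lemma 2(b) with $a=\xi$, and by (4),
$$\mathbb EG(T)\ge\frac{\xi^2b^2/2+\vartheta(\xi\sigma-c(L))-\varepsilon\xi b}{\ell(\xi)}\ge1-\frac{2\varepsilon}{\xi b}\ge1-2\varepsilon.\qquad∎$$

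## 7. Lower bounds

Let $n=t^2$ with $t\to\infty$, and let $T$ be a uniformly random set of $t$ agents. For constants $C,\delta>0$ and a fixed set $Y$ with $|Y|\le Ct$, a union bound gives
$$\Pr\big[|Y\cap T|>\delta t\big]\le2^t(C/t)^{\delta t}=2^{-\Omega(t\log t)}.\tag{5}$$

We will construct a function $f_0$ and functions $f_T$ such that each fixed query has the same answer on both, except with probability $2^{-\Omega(t\log t)}$. We may assume an algorithm queries its output $S$ and every $S\setminus\{i\}$.

Fix the algorithm's random bits, and take a union bound over the at most $2^t+n+1$ queries it makes on $f_0$. With probability $1-2^{-\Omega(t\log t)}$, it returns the same team with the same profit on $f_T$. All values below are $O(t)$. So for some $T$, its expected profit on $f_T$ is at most the optimum for $f_0$, plus $o(1)$.

### 7.1 The lower bound in Theorem 3

**The base function.** For $u\in[0,\xi]$ define $x(u)\ge0$ and $\Phi$ by
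$$x(u)^2=2\Big(\frac u{1-u}-\ell(u)\Big)=2\sum_{h\ge2}\Big(1-\frac1h\Big)u^h,\qquad\Phi(x(u))=\frac1{1-u}.$$
Differentiation gives $\Phi'(x(u))=x(u)/u$, which is increasing by the series. At $u=\xi$ we have $x=\xi b$, $\Phi=bx$ and $\Phi'=b$. Extend $\Phi$ by $\Phi(x)=bx$ for $x\ge\xi b$.

Then $\Phi$ is increasing and convex, with $\Phi(x)\ge\max\{1,bx\}$ and $\Phi'\le b$. Hence $\Phi(x)/x$ is nonincreasing. Moreover,
$$\Phi(x)\big(1-x/\Phi'(x)\big)\le1.\tag{6}$$
Indeed, the left side equals 1 up to $\xi b$. After that it equals $x(b-x)$, which is decreasing there.

Give every agent weight $w=\sqrt\kappa/t$, so $bw=2\kappa/t$. Put $f_0(\emptyset)=0$, and $f_0(S)=\Phi(w|S|)$ otherwise. This function is XOS: it is the maximum, over nonempty $Y$, of the additive functions $S\mapsto|S\cap Y|\,f_0(Y)/|Y|$.

If $|S|\ge2$, each marginal is at most $w\Phi'(w|S|)$, so the profit is at most 1 by (6). A singleton has profit at most $\Phi(w)$. The optimum for $f_0$ is thus at most $1+o(1)$.

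**The hidden team.** For small $\delta>0$ put $H=1-\delta+2\kappa(1-\delta)^2$, so $3<H<3.5$. Define the XOS function
$$f_T(S)=\max\{f_0(S),\ H|S\cap T|/t\}.$$
Convexity on $[0,\xi b]$ gives $f_0(T)=\Phi(b/2)\le1+\frac1{2(1-\xi)}<2.8$. So for large $t$, the team $T$ has value $H$ and all its marginals equal $H/t$. Its profit is $H-\kappa=\rho^*-O(\delta)$.

**Value queries.** If $f_T(S)\ne f_0(S)$, then $H|S\cap T|/t>\max\{1,bw|S|\}$. This forces $|S|<2t$ and $|S\cap T|>t/4$, so (5) applies.

**Demand queries.** Fix prices $p$ and let $U=\max_S(f_0(S)-p(S))$. The answer for $f_0$ remains valid for $f_T$ if
$$\sum_{i\in T}\max\{H/t-p_i,0\}\le U.\tag{7}$$
In that case we let the oracle for $f_T$ return it. Put $Y=\{i:p_i<(1-\delta)bw\}$. There are three cases.

- If $|Y|\ge H/(\delta bw)$, then $U\ge f_0(Y)-p(Y)\ge\delta bw|Y|\ge H$, so (7) holds.
- If every price is at least $H/t$, the left side of (7) is zero.
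- Otherwise $|Y|=O(t)$, and a singleton gives $U\ge1-H/t\ge1-\delta$. By (5) we may assume $|Y\cap T|\le\delta t$. Since $H/t\ge(1-\delta)bw$, the left side of (7) is at most $H-(1-\delta)^2\,t\,bw=1-\delta$.

Finally, divide all values and costs by $\Phi(nw)$. This puts the functions in $[0,1]$ without changing any ratio. Letting $t\to\infty$ and then $\delta\to0$ completes the proof of Theorem 3. ∎

### 7.2 Proof of Theorem 4

Put $\beta=1-1/t$ and $r=\lceil\delta t\rceil$. Define $\psi(s)=\beta^s$ for $s\le r$, and $\psi(s)=\beta^r(1-(s-r)/t)$ for $r\le s\le t$. This sequence is positive, decreasing and convex. It satisfies $\psi(s)\le\beta^s$ by Bernoulli's inequality, and $\psi(t)\to\delta e^{-\delta}$.

Give every agent cost $1/(3t^2)$, and set
$$f_0(S)=\min\{1-\beta^{|S|},\,1-\psi(t)\},\qquad f_T(S)=\min\{1-\beta^{|S\setminus T|}\psi(|S\cap T|),\,1-\psi(t)\}.$$
Before truncation, the marginals are nonnegative and nonincreasing in both $|S\cap T|$ and $|S\setminus T|$. So both functions are monotone submodular. They agree if $|S\cap T|\le r$. They also agree if $\beta^{|S|}\le\psi(t)$, which holds for $|S|\ge Ct$ with a constant $C=C(\delta)$. Hence (5) applies to every value query.

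Under $f_T$, the team $T$ has profit
$$(1-\psi(t))\Big(1-\frac1{3\beta^r}\Big)=\frac23-O(\delta).$$

Under $f_0$, a team of size $s$ has marginals at most $\beta^{s-1}/t$. If its profit is positive, then $s<3t$ and the profit is at most $\chi(s/t)+o(1)$, where
$$\chi(x)=(1-e^{-x})(1-xe^x/3)=1-e^{-x}-x(e^x-1)/3 .$$
The function $\chi$ is concave, with $\chi(0.55)<0.2887$, $\ 0<\chi'(0.55)<0.015$ and $\chi'(0.56)<0$. Thus $\max\chi<0.289$. Since $(2/3)/0.289>2.306$, a sufficiently small $\delta$ proves the theorem. ∎
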